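# Quantized order parameters for excited-state quantum phases of finite spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excited-state quantum phases of a spin-1 Bose-Einstein condensate have been labeled by a winding number, which exists only in the mean-field limit and requires periodic orbits. We remove both restrictions by counting the quantum levels that a kick carries across a given energy. For spin 1, this level flux equals the winding number, sign included, up to an explicit exponentially small error at every atom number $N$. We also derive its scaling functions at both transitions. For any spin and any collective Hamiltonian, integrable or chaotic, we prove a quantum Gauss-Bonnet formula: a level flux plus a level count equals the Euler characteristic of the accessible phase space, to all orders in $1/N$. This order parameter steps by one at each generic excited-state quantum phase transition, within an energy window of order $1/N$ per atom.

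---

In a collective many-body system, the atom number $N$ acts as an inverse Planck constant. Stationary points of the mean-field energy then leave singularities in the density of states, known as excited-state quantum phase transitions (ESQPTs) [1–3]. Nondegenerate stationary points give singularities that are classified by their Morse index [4]. A singularity only marks a boundary, however. Telling apart the phases on its two sides requires an order parameter.

Feldmann *et al.* [5] found one for the ferromagnetic spin-1 Bose-Einstein condensate (BEC) at zero magnetization. It is the winding number $w$ of the mean-field orbits, and they proposed an interferometer that measures $\cos(\pi w)$. A variant of this scheme has since mapped the phase diagram experimentally [6]. Since $w$ belongs to a classical periodic orbit, it is defined neither at finite $N$ nor for chaotic motion. Moreover, the coherent states that probe it generically have an energy spread of order $N^{-1/2}$ per atom.

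Other diagnostics work directly with quantum states. Degeneracy patterns [2,7] and emergent constants of motion [8,9] characterize whole phases, but rely on a symmetry or on disconnected wells in phase space. Loschmidt echo spectra [10] and the quantum Fisher information [11] signal the transition itself in finite spinor BECs. To our knowledge, no quantized label with a proven finite-size error is available for a general collective Hamiltonian.

Here we construct such labels from transition probabilities between nearby levels. We first obtain a finite-$N$ version of $w$, and then an order parameter for arbitrary spin that needs neither symmetry nor integrability. The construction adapts the index of a pair of projections [12], Kitaev's flow [13], and Witten's approach to Morse theory [14]. Topological level counting is familiar from molecular bands [15], and Euler characteristics have been used to study classical thermodynamic transitions [16]. Our results are Eqs. (6), (7), (11), and (12). They are proven in the appendices.

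*Level flux.—*Consider $N$ spin-$j$ bosons in one spatial mode, so that there are $d=2j+1\ge2$ internal modes. Let $\hat h$ be the dimensionless Hamiltonian per atom, with eigenstates $|n\rangle$ and eigenvalues $\eta_n$. The projector onto the levels with $\eta_n\le\eta$ is $\hat P_\eta$.

A *kick* is an operator $\hat U$ with $\|\hat U\|\le1$ that acts on the BEC and, possibly, on an ancilla of $N$-independent dimension. Its transition weights are $R_{n\to m}=\|\langle m|\hat U|n\rangle\|^2_{\rm HS}$, where the Hilbert-Schmidt norm refers to the ancilla. The level flux through the energy $\eta$ is

$$
\Phi(\eta)=\sum_{\eta_n\le\eta<\eta_m}\left(R_{n\to m}-R_{m\to n}\right). \tag{1}
$$

The kicks below transfer little energy, so $\Phi(\eta)$ probes the eigenstates near $\eta$. Pairs with both levels below $\eta$ cancel and may be added to the sum. Completeness then gives

$$
\Phi(\eta)=\operatorname{Tr}\hat P_\eta\,(\hat U^\dagger\hat U-\hat U\hat U^\dagger). \tag{2}
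$$

*Winding number at finite size.—*At zero magnetization, and in units of the interaction strength, the model of Ref. [5] reads

$$
\hat h=\xi\Big(1-\frac{2\hat N_0}{N}\Big)-\frac{1}{N^2}\Big[\hat K+\hat K^\dagger+\hat N_0\big(N-\hat N_0+\tfrac12\big)\Big]. \tag{3}
$$

Here $\hat K=\hat a_1^\dagger\hat a_{-1}^\dagger\hat a_0^2$, $\hat N_0=\hat a_0^\dagger\hat a_0$, and $\xi$ is the scaled quadratic Zeeman shift. For $0<|\xi|<1$, the mean-field spectrum ends at $\eta=|\xi|$ and has an ESQPT at $\eta_*=-|\xi|$. Below $\eta_*$ lies the broken-axisymmetry phase BA′ with $w=0$. Above it lies the polar phase P′ ($\xi>0$, $w=1$) or the twin-Fock phase TF′ ($\xi<0$, $w=-1$). With the step function $\Theta$, these values are summarized by

$$
w(\eta)=\Theta(\eta+\xi)-\Theta(\eta-\xi). \tag{4}
$$

Let $|k\rangle$ be the Fock state with $k$ atoms in each of the modes $\pm1$. These states form a chain from the polar state $|{\rm pol}\rangle$ at $k=0$ to the twin-Fock state $|{\rm tf}\rangle$ at $k=\lfloor N/2\rfloor$. We choose the kick that transfers one pair: $\hat U|k\rangle=|k+1\rangle$ and $\hat U|{\rm tf}\rangle=0$. It needs no ancilla and depends on neither $\xi$ nor $\eta$. Its energy transfer obeys $\sum_mR_{n\to m}(\eta_m-\eta_n)^2\le81/N^2$ for every level $n$.

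The motivation is semiclassical. Transferring a pair changes the total energy by $2\dot\phi$, where $\phi$ is the spinor phase. Averaged over a period $T$, this is $2\pi w/T$, or $w$ level spacings.

We define the order parameter $w_N\equiv\Phi$ for this kick. Equation (2) becomes

$$
w_N(\eta)=\langle{\rm pol}|\hat P_\eta|{\rm pol}\rangle-\langle{\rm tf}|\hat P_\eta|{\rm tf}\rangle. \tag{5}
$$

For all $N\ge2$, $|\xi|<1$, and $\eta\ne\pm\xi$, we show that

$$
|w_N(\eta)-w(\eta)|\le C\,e^{-N\delta/2},\qquad \delta=\min_\pm|\eta\pm\xi|, \tag{6}
$$

with $C=4$ for even $N$ and $C=14$ for odd $N$. Thus $w_N$ separates all three phases. At the atom number $N=7\times10^4$ of Ref. [6], the error is below $0.4\%$ whenever $\delta\ge2\times10^{-4}$. For comparison, $N^{-1/2}\approx4\times10^{-3}$.

The shape of the step can also be found exactly. Write $|\xi|=\sin^2(\vartheta/2)$ with $0<\vartheta<\pi$. For every real $y$,

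$$
\lim_{N\to\infty}w_N\Big(\eta_*+\frac{\kappa+2y\sin\vartheta}{N}\Big)
=\operatorname{sgn}(\xi)\,\frac{(2\sin\vartheta)^b}{2\pi\Gamma(b)}\int_{-\infty}^{y}\!dx\;e^{(2\vartheta-\pi)x}\,\big|\Gamma(\tfrac b2+ix)\big|^2, \tag{7}
$$

with the following parameters:

| Transition | $b$ | $\kappa$ |
|---|---|---|
| BA′–P′ | $1$ | $\cos\vartheta-\frac12$ |
| BA′–TF′, even $N$ | $\frac12$ | $\frac12\cos\vartheta$ |
| BA′–TF′, odd $N$ | $\frac32$ | $\frac12\cos\vartheta$ |

At $\xi=1/2$, for example, the limit is $\frac2\pi\arctan e^{\pi y}$. The integrand is the Meixner-Pollaczek weight [17]. Gamma functions of this kind are typical of hyperbolic fixed points [18], and the concentration of an extreme Fock state at an ESQPT has been seen numerically [19]. Equation (7) shows that the two ESQPTs, which are mirror images in mean-field theory, have different scaling functions. One of them remains sensitive to the parity of $N$ as $N\to\infty$.

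*Order parameter for arbitrary spin.—*Now let $\hat h$ be any Hermitian polynomial in the operators $\hat a_m^\dagger\hat a_l/N$ and in $1/N$, with $N$-independent coefficients. It acts on the full $N$-atom space $\mathcal H_N$, of dimension $Z_N$. Unit vectors $\alpha\in\mathbb C^d$ label the coherent states $|\alpha,N\rangle=|\alpha\rangle^{\otimes N}$. The mean-field energy $h(\alpha)=\lim_{N\to\infty}\langle\alpha,N|\hat h|\alpha,N\rangle$ is a function on the phase space $M=\mathbb{CP}^{d-1}$.

We build the kick from the mean-field velocity. Tangent vectors at $\alpha$ are represented by the $d\times d$ matrices in $E_\alpha=\{u\alpha^\dagger:\alpha^\dagger u=0\}$. In particular,

$$
v(\alpha)=(1-\alpha\alpha^\dagger)\,\frac{\partial h}{\partial\alpha^*}\,\alpha^\dagger\in E_\alpha \tag{8}
$$

vanishes exactly at the stationary points. The matrix $v+v^\dagger$ is the gradient of $h$ on the manifold of projectors $\alpha\alpha^\dagger$, and $-i(v-v^\dagger)$ is the velocity.

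The ancilla is the Fock space $\mathcal V=\Lambda\mathbb C^{d\times d}$ of $d^2$ fermionic modes $\hat c_{ml}$. For a matrix $X$, let $\gamma(X)=\sum_{ml}X_{ml}\hat c^\dagger_{ml}+{\rm H.c.}$, so that $\gamma(X)^2=|X|^2\equiv\operatorname{Tr}X^\dagger X$. Let $\mathcal S\subset\mathcal H_N\otimes\mathcal V$ consist of the states whose fermions occupy only tangent directions, that is, $\langle\alpha,N|\Psi\rangle\in\Lambda E_\alpha$ for all $\alpha$. We write its projector as $\hat\Pi=\hat\Pi_++\hat\Pi_-$, split by even and odd fermion number.

A function $a$ on $M$, whose values may be ancilla operators, is quantized as $\hat T(a)=Z_N\int d\alpha\,|\alpha,N\rangle\langle\alpha,N|\otimes a(\alpha)$. The measure is the normalized invariant one. Our kick is

$$
\hat U=g(\hat Q)\,\hat\Pi_-,\qquad \hat Q=\sqrt N\,\hat\Pi\,\hat T(\gamma(v))\,\hat\Pi,\qquad g(x)=\operatorname{sgn}(x)\sqrt{1-e^{-x^2}}. \tag{9}
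$$

Constructing it requires no knowledge of orbits, stationary points, or critical energies. It is local in energy, since $R_{n\to m}\le C_k[N(\eta_m-\eta_n)^2]^{-k}$ for every $k$.

With $\mathcal N(\eta)$ the number of levels up to $\eta$, we define

$$
W_N(\eta)=\Phi(\eta)+d\,\frac{\mathcal N(\eta)}{Z_N}. \tag{10}
$$

Let $\chi(\eta)$ be the Euler characteristic of the accessible region $\{\alpha:h(\alpha)\le\eta\}$. For every Hamiltonian of the above form and every fixed noncritical energy $\eta$,

$$
W_N(\eta)=\chi(\eta)+O(N^{-k})\qquad\text{for all }k\in\mathbb N. \tag{11}
$$

This has the structure of the Gauss-Bonnet theorem, with the flux as the boundary term and the level count as the bulk term.

Suppose, in addition, that all stationary points are nondegenerate. This holds after adding almost any one-body term to $\hat h$, by Sard's theorem. Let $\delta$ be the distance from $\eta$ to the nearest critical energy, capped at one. Then

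$$
|W_N(\eta)-\chi(\eta)|\le \frac{C_k}{(N\delta)^{2k}}\qquad\text{for all }k\in\mathbb N, \tag{12}
$$

where $C_k$ depends on the Hamiltonian but not on $N$ or $\eta$. Rounding $W_N$ therefore gives $\chi$ exactly once $N\delta$ exceeds a constant. The scale $1/N$ cannot be reduced in general, because adding ${\rm const}/N$ to $\hat h$ shifts the steps without changing $h$.

A stationary point of Morse index $r$ changes $\chi$ by $(-1)^r$ [20]. Hence $W_N$ distinguishes the phases on the two sides of every ESQPT caused by a single nondegenerate stationary point. For $j\ge1$, the Morse inequalities force a point of index two. Crossing it leaves the number of connected components of the energy surface unchanged. Criteria based on disconnected wells miss this ESQPT, whereas it contributes $+1$ to $W_N$.

On the mean-field sphere of Ref. [5], the accessible region consists of two disks in BA′ and one disk in P′ and TF′. There, $\chi=2-|w|$.

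*Measurement.—*Equation (5) allows $w_N$ to be measured without applying the kick. One prepares $|{\rm pol}\rangle$ or $|{\rm tf}\rangle$ [21], switches to the desired $\xi$, and ramps adiabatically to large positive $\xi$. The Hamiltonian (3) is tridiagonal with nonzero off-diagonal elements, so its levels never cross. The $n$th excited state therefore ends as the Fock state with $n$ pairs.

Counting pairs gives both terms of Eq. (5) at all levels simultaneously. With $m$ runs per initial state, the standard error of each value is at most $1/\sqrt{2m}$, independently of $N$. No phase reference or period calibration is needed, and the linear Zeeman shift drops out. The ramp must resolve single levels, which favors small condensates. We have not analyzed atom loss, and we propose no laboratory implementation of the general kick (9).

*Conclusions.—*Level fluxes provide quantized order parameters for excited-state phases at finite atom number. For the spin-1 BEC they reproduce the winding number with exponential accuracy and resolve the critical region. For arbitrary spin they yield the Euler characteristic, also when the dynamics is chaotic. The latter result equally covers other number-conserving few-mode models, such as Bose-Hubbard clusters and interacting boson models.

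Two limitations remain. The constants in Eq. (12) are not explicit. Also, an axial symmetry produces circles of stationary points, which do not change $\chi$ on the full phase space. The corresponding ESQPTs call for a kick within one magnetization sector. We have given it for spin 1 at zero magnetization, while its analog for higher spin is open.

## Appendix A: Quantum Gauss-Bonnet formula for bosonic systems

We call a quantity *negligible* if it is $O(N^{-k})$ for every $k$. All dimensions grow polynomially in $N$, so an operator of negligible norm has a negligible trace. Constants $C$ are independent of $N$. The known theorems we need are stated in Sec. A7.

A sequence $\hat A$ of operators on $\mathcal H_N\otimes\mathcal V$ is a *Toeplitz operator* if there are smooth matrix functions $a_r$ with $\|\hat A-\sum_{r<k}N^{-r}\hat T(a_r)\|=O(N^{-k})$ for all $k$. Its *principal symbol* is $a_0$. It is *supported* in a compact set $\Omega$ if all $a_r$ vanish outside $\Omega$. Theorem 1 has three consequences:

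1. Products of Toeplitz operators are Toeplitz, and their principal symbols multiply. If one factor is supported in $\Omega$, so is the product.
2. If $a_0=0$, then $N\hat A$ is Toeplitz. In particular, $N[\hat A,\hat B]$ is Toeplitz whenever one of the two principal symbols is scalar.
3. For scalar $u$ and Toeplitz $\hat B$, the commutator $[\hat T(u),\hat B]$ is supported in $\operatorname{supp}du$. Indeed, $\hat T(1)=1$ and the uniqueness of the coefficients give $C_r(1,b)=C_r(b,1)=0$ for $r\ge1$.

The resolution of the identity for $N+r$ atoms gives

$$
\hat a_{l_1}\cdots\hat a_{l_r}\hat a^\dagger_{m_1}\cdots\hat a^\dagger_{m_r}=(N+d)\cdots(N+d+r-1)\,\hat T(\alpha_{l_1}\cdots\alpha_{l_r}\alpha^*_{m_1}\cdots\alpha^*_{m_r}).
$$

Antinormal ordering thus shows that $\hat h$ is Toeplitz with the scalar principal symbol $h$.

### A1. The constrained space

The map $\Psi\mapsto\sqrt{Z_N}\langle\alpha,N|\Psi\rangle$ identifies $\mathcal H_N$ unitarily with the homogeneous polynomials of degree $N$ in $z=\alpha^*$. These are the holomorphic sections of $\mathcal O(N)$. The spaces $E_\alpha=\{uz^T:z^Tu=0\}$ depend holomorphically on $z$. They form the kernel in the Euler sequence, so $E$ is the holomorphic cotangent bundle. Thus $\mathcal S$ is the space of holomorphic sections of $\Lambda E\otimes\mathcal O(N)$.

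Let $\iota:\Lambda E\to\mathcal V$ be the inclusion, viewed as an endomorphism of $\Lambda E\oplus\mathcal V$. It is holomorphic and isometric on $\Lambda E$, so $\hat T(\iota)$ is the inclusion of $\mathcal S$. Theorem 1 for this bundle shows that $\hat\Pi=\hat T(\iota)\hat T(\iota^\dagger)$ is Toeplitz. Its principal symbol is the projector onto $\Lambda E_\alpha$.

Next we count states. By the Euler sequence, sections of $\Lambda^kE\otimes\mathcal O(N)$ are the polynomial $k$-forms of total degree $N$ that are annihilated by contraction with $\sum_m z_m\partial_{z_m}$. Fix a multidegree $(N_m)$ with $s$ nonzero entries. The corresponding forms are $\prod_m z_m^{N_m}$ times constant $k$-forms in the $s$ differentials $dz_m/z_m$. The contraction has a kernel of dimension $\binom{s-1}{k}$ on this space. The alternating sum over $k$ vanishes unless $s=1$, and there are $d$ multidegrees with $s=1$. Hence

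$$
\operatorname{Tr}(\hat\Pi_+-\hat\Pi_-)=d. \tag{A1}
$$

The projectors $\hat\Pi_\pm$ commute with $U(d)$, which acts on matrices by conjugation. By Schur's lemma, their partial traces over $\mathcal V$ are multiples of the identity on $\mathcal H_N$. Therefore $\operatorname{Tr}\hat P_\eta(\hat\Pi_+-\hat\Pi_-)=d\,\mathcal N(\eta)/Z_N$.

The operator $\hat Q$ anticommutes with the fermion parity $\hat\sigma$, and $g$ is odd. Hence $\hat U^\dagger\hat U=\hat\Pi_-(1-e^{-\hat Q^2})$ and $\hat U\hat U^\dagger=\hat\Pi_+(1-e^{-\hat Q^2})$. Inserting this into Eqs. (2) and (10) gives the exact identity

$$
W_N(\eta)=\operatorname{Tr}\big(\hat\sigma\hat\Pi\hat P_\eta\,e^{-\hat Q^2}\big). \tag{A2}
$$

From now on we add $\sqrt N(1-\hat\Pi)\hat T(\gamma(v))(1-\hat\Pi)$ to $\hat Q$. This changes neither $\hat U$ nor Eq. (A2), and $\hat Q$ still commutes with $\hat\Pi$. Since $\gamma(v)$ is Hermitian and preserves $\Lambda E_\alpha$, the operator $\hat Q/\sqrt N$ is now Toeplitz with principal symbol $\gamma(v)$. We define $\hat Q_v$ in the same way for any smooth section $v$ of $E$, and identify $v$ with the real vector field $v+v^\dagger$.

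### A2. Localization

Let $\hat A$ be Toeplitz and supported in $\Omega$. Let $\hat B$ be a Hermitian Toeplitz operator whose principal symbol $b_0$ is such that $b_0-\lambda$ is invertible on $\Omega$ for all $\lambda$ in a compact set $L$. We claim that $\|\hat A\psi\|$ is negligible, uniformly over normalized eigenvectors $\psi$ of $\hat B$ with eigenvalue $\lambda\in L$. Indeed,

$$
\hat A=\hat T\big(a_0(b_0-\lambda)^{-1}\big)(\hat B-\lambda)+N^{-1}\hat A',
$$

where $\hat A'$ is again Toeplitz and supported in $\Omega$. The first term annihilates $\psi$, and iteration proves the claim. The estimates are uniform in $\lambda$ and over compact smooth families of symbols. This is because the remainders in Theorem 1 are uniform on bounded subsets of $C^\infty$, by the Banach-Steinhaus theorem.

Taking $\hat B=\hat h$, we find for real scalar $u$ that

$$
\begin{aligned}
\hat P_\eta\hat T(u)&\ \text{ is negligible if }\operatorname{supp}u\subset\{h>\eta\},\\
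(1-\hat P_\eta)\hat T(u)&\ \text{ is negligible if }\operatorname{supp}u\subset\{h<\eta\}.
\end{aligned} \tag{A3}
$$

Next take $\hat B=\hat Q_v/\sqrt N$, whose principal symbol has the eigenvalues $\pm|v|$. If $|v|\ge2c>0$ on $\Omega$, the claim applies with $L=[-c,c]$. All other eigenvectors have a weight below $e^{-sNc^2}$ in $e^{-s\hat Q_v^2}$. Applying this to $\hat A$ and $\hat A^\dagger$ shows, uniformly in $s\ge1/2$, that

$$
\hat A\,e^{-s\hat Q_v^2}\ \text{ and }\ e^{-s\hat Q_v^2}\hat A\ \text{ are negligible if }v\ne0\text{ on }\Omega. \tag{A4}
$$

### A3. Counting zeros

For a smooth real function $u$, define $I(v,u)=\operatorname{Tr}(\hat\sigma\hat\Pi\hat T(u)e^{-\hat Q_v^2})$. We show that, if all zeros $\alpha_c$ of $v$ are nondegenerate,

$$
I(v,u)=\sum_c u(\alpha_c)\operatorname{sgn}\det dv(\alpha_c)+\text{negligible}. \tag{A5}
$$

The proof uses three properties of $I$.

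*(a) Normalization.* Within $\mathcal S$, the operator $\hat Q_v$ pairs the even and odd eigenvectors of $\hat Q_v^2$ at each nonzero eigenvalue [22]. By Eq. (A1), $I(v,1)=d$.

*(b) Locality.* By Eq. (A4), $I(v,u)$ is negligible if $u$ vanishes near all zeros of $v$.

*(c) Homotopy invariance.* Let $v_\tau$, $0\le\tau\le1$, be a smooth family without zeros on $\operatorname{supp}du$. Duhamel's formula gives

$$
\partial_\tau e^{-\hat Q^2}=-(\hat Q\hat Y+\hat Y\hat Q),\qquad \hat Y=\int_0^1\!ds\;e^{-s\hat Q^2}(\partial_\tau\hat Q)\,e^{-(1-s)\hat Q^2}.
$$

Since $\hat Q$ anticommutes with $\hat\sigma\hat\Pi$, we obtain $\partial_\tau I=-\operatorname{Tr}(\hat\sigma\hat\Pi[\hat T(u),\hat Q]\hat Y)$. The commutator is $\sqrt N$ times a Toeplitz operator supported in $\operatorname{supp}du$. One of $s$ and $1-s$ is at least $1/2$, and cyclicity places the corresponding exponential next to the commutator. By Eq. (A4), $I(v_1,u)-I(v_0,u)$ is negligible.

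Now let $v$ have a nondegenerate zero at $\alpha_c$. Let $u_c$ equal one near $\alpha_c$ and have no other zero of $v$ in its support. By (b), the choice of $u_c$ affects $I(v,u_c)$ only negligibly. By $U(d)$ covariance, we may move $\alpha_c$ to a fixed point of $M$.

Two fields that vanish there with the same sign of $\det dv$ can be joined through fields with a nondegenerate zero at that point. To do so, interpolate linearly and correct the linear part locally so that it follows a path in $GL(2d-2,\mathbb R)$. By compactness, a fixed neighborhood contains no further zero along the path. By (c), $I(v,u_c)$ therefore equals one of two sequences $A_N^\pm$, selected by the sign of $\det dv$, up to negligible terms.

It remains to find $A_N^\pm$. If $v$ has only nondegenerate zeros, $n_\pm$ of each sign, then (a) and (b) give

$$
n_+A_N^++n_-A_N^-=d+\text{negligible}.
$$

The gradient of $\sum_m m|\alpha_m|^2$ has $d$ zeros. All have positive sign, because the Hessian eigenvalues come in pairs. Thus $A_N^+-1$ is negligible. Next take a field with $n_->0$, obtained by prescribing one negative zero and extending generically. Theorem 2 gives $n_+-n_-=\chi(\mathbb{CP}^{d-1})=d$, so $A_N^-+1$ is negligible.

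If $u$ is constant near each zero, then $u-\sum_cu(\alpha_c)u_c$ vanishes near all zeros, and (b) yields Eq. (A5). We assert and use Eq. (A5) only for such $u$.

### A4. Sharp energy cutoff

We return to the field (8) and fix a noncritical $\eta$. Choose $\epsilon>0$ such that $v\neq0$ wherever $|h-\eta|\le3\epsilon$. Take a smooth partition $1=u_-+u_0+u_+$ with $\operatorname{supp}u_\pm\subset\{\pm(h-\eta)\ge\epsilon\}$ and $\operatorname{supp}u_0\subset\{|h-\eta|\le2\epsilon\}$. Then

$$
\hat P_\eta-\hat T(u_-)=(\hat P_\eta-1)\hat T(u_-)+\hat P_\eta\hat T(u_+)+\hat P_\eta\hat T(u_0).
$$

The first two terms are negligible by Eq. (A3). The third becomes negligible when multiplied by $e^{-\hat Q^2}$, by Eq. (A4). Hence $W_N(\eta)-I(v,u_-)$ is negligible.

Perturb $v$ to a field with nondegenerate zeros, so slightly that no zero enters $\{|h-\eta|\le3\epsilon\}$ along the linear interpolation. By (c), this changes $I(v,u_-)$ negligibly. Near each zero, $u_-$ is constant and equals one or zero. Equation (A5) then gives the signed number of zeros in $\{h\le\eta\}$. The gradient points outward on the boundary of this region, and so does a small perturbation of it. By Theorem 2 the signed number is $\chi(\eta)$, which proves Eq. (11).

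### A5. Width of the steps

Assume that all stationary points of $h$ are nondegenerate. Let $p(x)=\prod_c(x-\eta_c)$, where the product runs over the distinct critical energies. We first show that

$$
\operatorname{Tr}\big([Np(\hat h)]^{2k}e^{-\hat Q^2}\big)\le C_k. \tag{A6}
$$

Let $v_i$ be the real and imaginary parts of the entries of $v$, and set $\hat V_i=\sqrt N\,\hat T(v_i)$. Define the norms

$$
|\psi|_k=\sum_{l=0}^{k}\ \sum_{i_1,\dots,i_l}\|\hat V_{i_1}\cdots\hat V_{i_l}\psi\|.
$$

For Toeplitz $\hat A$, the commutator $[\hat V_i,\hat A]$ is $N^{-1/2}$ times a Toeplitz operator. By induction, $|\hat A\psi|_k\le C|\psi|_k$.

Comparing principal symbols shows that $[\hat Q,\hat V_i]$ and $\hat Q^2-\sum_i\hat V_i^2$ are Toeplitz. The latter fact implies $\|\hat V_i\varphi\|\le\|\hat Q\varphi\|+C\|\varphi\|$. We apply this to $\varphi=\hat V_{i_1}\cdots\hat V_{i_k}\psi$ and commute $\hat Q$ to the right, which gives

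$$
|\psi|_{k+1}\le C\big(|\hat Q\psi|_k+|\psi|_k\big).
$$

A normalized eigenvector with $\hat Q\psi=\lambda\psi$ therefore satisfies $|\psi|_k\le C_k(1+|\lambda|)^k$.

Near a stationary point, $2d-2$ of the $v_i$ are local coordinates, and $p(h)$ vanishes at that point together with its gradient. Away from these points, $|v|^2>0$. Taylor's theorem and a partition of unity thus give $p(h)=\sum_{il}f_{il}v_iv_l$ with smooth $f_{il}$. It follows that $Np(\hat h)-\sum_{il}\hat T(f_{il})\hat V_i\hat V_l$ is Toeplitz, and hence that $|Np(\hat h)\psi|_k\le C|\psi|_{k+2}$. For the eigenvector,

$$
\big\|[Np(\hat h)]^k\psi\big\|\le C_k(1+|\lambda|)^{2k}.
$$

Summing over an eigenbasis bounds the left side of Eq. (A6) by $C_k\operatorname{Tr}e^{-\hat Q^2/2}$. Since $\hat Q^2\ge N\hat T(|v|^2)-C$, the min-max principle and Theorem 3 give

$$
\operatorname{Tr}e^{-\hat Q^2/2}\le CZ_N\int d\alpha\;e^{-N|v|^2/2}\le C.
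$$

In the last step, $Z_N=O(N^{d-1})$, while the integral is $O(N^{1-d})$ by nondegeneracy. This proves Eq. (A6).

The critical energies cut the real line into finitely many intervals. Fix a reference energy $\eta'$ in each. Between $\eta$ and the reference energy of its interval, $|p|\ge c\,\delta$ with $c>0$ independent of $\eta$. The projector $\hat X=|\hat P_\eta-\hat P_{\eta'}|$ thus obeys $\hat X\le(cN\delta)^{-2k}[Np(\hat h)]^{2k}$. Equations (A2) and (A6) yield

$$
|W_N(\eta)-W_N(\eta')|\le\operatorname{Tr}\big(\hat Xe^{-\hat Q^2}\big)\le C_k(N\delta)^{-2k}.
$$

Since $\chi(\eta)=\chi(\eta')$ and $\delta\le1$, Eq. (11) at $\eta'$ completes the proof of Eq. (12).

### A6. Energy range of the kick

The derivation $\mathcal L\hat A=N[\hat h,\hat A]$ maps Toeplitz operators to Toeplitz operators. Hence $\|\mathcal L^k\hat Q\|\le C_k\sqrt N$ and $\|\mathcal L^k\hat\Pi_-\|\le C_k$. For $k\ge1$, repeated use of Duhamel's formula gives

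$$
\|\mathcal L^ke^{it\hat Q}\|\le C_k\sum_{l=1}^k\big(|t|\sqrt N\big)^l.
$$

The function $g$ is smooth and $g'$ is a Schwartz function. Therefore $g(x)=\int dt\,f(t)(e^{itx}-1)/(it)$ with a Schwartz function $f$, and $\|\mathcal L^k\hat U\|\le C_kN^{k/2}$. The bound stated below Eq. (9) follows from $\langle m|\mathcal L^k\hat U|n\rangle=N^k(\eta_m-\eta_n)^k\langle m|\hat U|n\rangle$.

### A7. Mathematical supplement

**Theorem 1** (Ma and Marinescu [23]). Let $M$ be a compact Kähler manifold with prequantum line bundle $L$, and let $F$ be a Hermitian holomorphic vector bundle on $M$. For a smooth endomorphism $a$ of $F$, let $\hat T(a)$ be its compression to the holomorphic sections of $L^N\otimes F$. Then $\|\hat T(a)\|\to\sup\|a\|$ as $N\to\infty$. Moreover, there are bidifferential operators $C_r$ with $C_0(a,b)=ab$ such that, for every $k$,

$$
\Big\|\hat T(a)\hat T(b)-\sum_{r<k}N^{-r}\hat T(C_r(a,b))\Big\|=O(N^{-k}).
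$$

For $L=\mathcal O(1)$ and the trivial bundle $F=\mathcal V$, this $\hat T$ is the coherent-state quantization of the main text.

**Theorem 2** (Poincaré and Hopf [20]). Let a smooth vector field on a compact manifold have nondegenerate zeros and point outward on the boundary, if there is one. Then the sum of $\operatorname{sgn}\det dv$ over its zeros is the Euler characteristic of the manifold.

**Theorem 3** (Berezin and Lieb [24]). For a real continuous function $a$ on $M$, $\operatorname{Tr}_{\mathcal H_N}e^{-\hat T(a)}\le Z_N\int d\alpha\,e^{-a(\alpha)}$.

## Appendix B: Spin-1 condensate at zero magnetization

### B1. Matrix elements

In the Fock basis, $N\hat h$ from Eq. (3) has the diagonal elements $e(N_0)$, and the element $-J(N_0)$ between $N_0$ and $N_0-2$:

$$
e(N_0)=\xi(N-2N_0)-\frac{N_0(N-N_0+\frac12)}{N},\qquad J(N_0)=\frac{N-N_0+2}{2N}\sqrt{N_0(N_0-1)}.
$$

For distinct occupations,

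$$
\frac{e(N_0')-e(N_0)}{N_0'-N_0}=-2\xi-\frac{N+\frac12-N_0-N_0'}{N}\in[-3,3]. \tag{B1}
$$

Write $e_k=e(N-2k)$ and $J_k=J(N-2k)$, so that $J_{-1}=J_{\lfloor N/2\rfloor}=0$. Omitting states beyond the end of the chain,

$$
[N\hat h,\hat U]\,|k\rangle=(e_{k+1}-e_k)|k+1\rangle-(J_{k+1}-J_k)|k+2\rangle-(J_k-J_{k-1})|k\rangle.
$$

Let $s_k=\sqrt{N_0(N_0-1)}$ at $N_0=N-2k$, which lies between $N_0-1$ and $N_0$. Then $N(J_k-J_{k-1})=s_k-k(s_{k-1}-s_k)$ lies in $[-3N/2,N]$. Together with Eq. (B1), this gives $\|[N\hat h,\hat U]\|\le6+\frac32+\frac32=9$. This is the bound on the energy transfer quoted in the main text.

Now number the sites by $l=0,1,\dots$, starting from either end of the chain, and let $\hat X=N\hat h-e_{\rm end}$. Denote the diagonal elements of $\hat X$ by $x_l$ and the modulus of the element between $l-1$ and $l$ by $\beta_l$. The formulas above give

$$
|x_l|\le6l,\qquad \beta_l^2\le l(l-1+b). \tag{B2}
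$$

At the polar end, $b=1$, because $\sqrt{N_0(N_0-1)}\le N$. At the twin-Fock end we use $(N-N_0+2)/(2N)\le1/2$ for $N_0\ge2$. This gives $b=1/2$ for even $N$, where $N_0=2l$, and $b=3/2$ for odd $N$, where $N_0=2l+1$.

As $N\to\infty$ at fixed $l$,

$$
x_l\to al,\qquad \beta_l^2\to l(l-1+b), \tag{B3}
$$

with $a=4\xi-2$ at the polar end and $a=-4\xi-2$ at the twin-Fock end.

The end energies are $e_{\rm pol}=-N\xi+\Delta$ with $\Delta=-\frac12$, and $e_{\rm tf}=N\xi+\Delta$. In the second case, $\Delta=0$ for even $N$ and $\Delta=-2\xi-1+\frac1{2N}$ for odd $N$.

### B2. Error bound

The moment $\langle\hat X^r\rangle$ in the end state is a sum over closed paths of length $r$ on the chain. Each path contributes a product of factors $x_l$ and $\beta_l^2$. Let $\mu_r(a,b)$ be the same sum on the half-infinite chain with $x_l=al$ and $\beta_l^2=l(l-1+b)$. By Eq. (B2), $|\langle\hat X^r\rangle|\le\mu_r(6,b)$.

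To compute these moments, let $\rho$ solve $\rho'=1+a\rho+\rho^2$ with $\rho(0)=0$, and set $G(s)=\exp(b\int_0^s\rho)$. The functions $f_l=G\rho^l$ satisfy

$$
f_l'=l\,f_{l-1}+al\,f_l+(l+b)f_{l+1},\qquad f_l(0)=\delta_{l0}.
$$

Repeated differentiation at $s=0$ generates the same path sum, so $G^{(r)}(0)=\mu_r(a,b)$. Substituting $\rho=-q'/q$ gives $q''-aq'+q=0$, and thus

$$
G_{a,b}(s)=\Big[e^{as/2}\Big(\cosh\omega s-\frac{a}{2\omega}\sinh\omega s\Big)\Big]^{-b},\qquad \omega^2=\frac{a^2}{4}-1. \tag{B4}
$$

For $a=6$, the bracket is positive on $[0,\frac12]$ and exceeds $0.56$ at $s=\frac12$. The Taylor coefficients of $G_{6,b}$ are nonnegative. By Pringsheim's theorem, its series converges up to the first positive singularity, and hence at $s=\frac12$. For every $N$, therefore,

$$
\langle e^{\pm\hat X/2}\rangle\le G_{6,b}(\tfrac12)<1.8^{\,b}.
$$

Let $\eta_e=-\xi$ at the polar end and $\eta_e=\xi$ at the twin-Fock end. Markov's inequality gives

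$$
\big|\langle\hat P_\eta\rangle-\Theta(\eta-\eta_e)\big|\le1.8^{\,b}\,e^{|\Delta|/2}\,e^{-N|\eta-\eta_e|/2}. \tag{B5}
$$

The prefactor is below $2.4$ at the polar end. At the twin-Fock end it is below $1.4$ for even $N$, and below $10.9$ for odd $N$, where $|\Delta|<3$. Inserting Eq. (B5) into Eq. (5) proves Eq. (6).

### B3. Scaling functions

Near $\eta_*$, the relevant end is the polar one for $\xi>0$ and the twin-Fock one for $\xi<0$. By Eq. (B5), the other end contributes an exponentially small amount. In both cases $a=4|\xi|-2=-2\cos\vartheta$.

Each moment involves only finitely many sites, so Eq. (B3) implies $\langle\hat X^r\rangle\to\mu_r(a,b)$. With $\omega=i\sin\vartheta$, Eq. (B4) becomes

$$
G_{a,b}(s)=e^{bs\cos\vartheta}\left[\frac{\sin\vartheta}{\sin(\vartheta+s\sin\vartheta)}\right]^b. \tag{B6}
$$

For $b>0$ and $0<\vartheta<\pi$, the Meixner-Pollaczek weight has the normalization [17]

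$$
\frac1{2\pi}\int_{-\infty}^\infty\!dx\;e^{(2\vartheta-\pi)x}\big|\Gamma(\tfrac b2+ix)\big|^2=\frac{\Gamma(b)}{(2\sin\vartheta)^b}.
$$

Let $Y$ be a random variable whose density is the normalized weight. Replacing $\vartheta$ by $\vartheta+s\sin\vartheta$ in this integral shows that Eq. (B6) is the moment-generating function of $b\cos\vartheta+2Y\sin\vartheta$. It is finite near $s=0$, so the moments determine the distribution. The spectral distribution of $\hat X$ therefore converges weakly to it. The limit has a density, so the cumulative distributions converge at every point.

Finally, $N(\hat h-\eta_*)=\hat X+\Delta$, which gives $\kappa=b\cos\vartheta+\lim_{N\to\infty}\Delta$. The limit of $\Delta$ is $-\frac12$, $0$, and $-\cos\vartheta$ in the three rows of the table. The relevant end enters Eq. (5) with the sign of $\xi$. This proves Eq. (7).
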